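\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singularity spectra of random wavelet series]{Graph, Range and Level Set Singularity Spectra of Random Wavelet Series at All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin computed the graph and range singularity spectra of random wavelet series built from Gibbs measures, for exponents $h<1$ and a mother wavelet with finitely many zeros in $[0,1]$. We remove the condition on the zeros and settle the case $h=1$. For centered multipliers with uniformly bounded densities, and series having some exponent below $1$, we obtain the spectra for all $h>0$. Above $1$ they measure sets of critical points and critical values, and the usual Legendre transform must be corrected. We also compute the singularity spectrum of every level set in an open dense set of levels.
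\end{abstract}

\maketitle

\section{Introduction}

\subsection{The graph, range and level set singularity spectra}

For a continuous function $f:[0,1]\to\R$, consider the pointwise exponent and the iso-H\"older sets
\[
h_f(x)=\liminf_{\rho\to0^+}\frac{\log\sup_{s,t\in B(x,\rho)}|f(s)-f(t)|}{\log\rho},\qquad E_f(h)=\{x:h_f(x)=h\}.
\]
Following \cite{Jin1,Jin2}, we attach four spectra to these sets:
\begin{align*}
d_f(h)&=\dim_H E_f(h),& d_f^G(h)&=\dim_H\{(x,f(x)):x\in E_f(h)\},\\
d_f^R(h)&=\dim_H f(E_f(h)),& d_f^y(h)&=\dim_H\{x\in E_f(h):f(x)=y\}.
\end{align*}
We use the convention $\dim_H\emptyset=0$ and write $t^+=t\vee0$. The first spectrum controls the next two.

\medskip
\noindent{\bf Theorem A} \cite[Theorem 1.1]{Jin2}. {\it For every $h>0$,}
\begin{equation}\label{A}
d_f^G(h)\le\Big(\frac{d_f(h)}h\wedge\big(d_f(h)+1-h\big)\Big)\vee d_f(h),\qquad d_f^R(h)\le\frac{d_f(h)}h\wedge1 .
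\end{equation}

\subsection{Random wavelet series built from Gibbs measures}

Let $\psi$ be a real $r_0$-smooth mother wavelet, $r_0\ge1$. This means that $\psi\in C^{r_0}$, that $\psi,\dots,\psi^{(r_0)}$ decay faster than any power, and that the functions $2^{j/2}\psi(2^j\cdot-k)$, $j,k\in\Z$, form an orthonormal basis of $L^2(\R)$.

Let $\Sigma_n=\{0,1\}^n$ and $\Sigma_*=\bigcup_{n\ge0}\Sigma_n$. For a word $w$ of length $|w|$ put
\[
\lambda(w)=\sum_{i}w_i2^{-i},\quad I_w=[\lambda(w),\lambda(w)+2^{-|w|}],\quad \psi_w(x)=\psi\big(2^{|w|}(x-\lambda(w))\big).
\]
Let $\mu$ be the Gibbs measure of a H\"older potential on $\{0,1\}^\N$, and let $s_0,p_0>0$ satisfy $\beta:=s_0-1/p_0>0$. The series introduced by Barral and Seuret \cite{BS} is
\[
F=\sum_{w\in\Sigma_*}\pi_wa_w\psi_w,\qquad a_w=2^{-\beta|w|}\mu([w])^{1/p_0},
\]
considered on $[0,1]$, where the $\pi_w$ are independent real random variables. The deterministic signs allowed in \cite{BS,Jin1} are absorbed in the $\pi_w$. We always assume:
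\begin{itemize}
\item[(H1)] $\sup_w\E|\pi_w|^q<\infty$ for every $q>0$.
\item[(H2)] Each $\pi_w$ has a bounded density $f_w$, and $\max_{w\in\Sigma_n}\|f_w\|_\infty\le2^{o(n)}$.
\end{itemize}
Some statements need a stronger form of (H2), which follows from (H2) when the $\pi_w$ have the same law up to sign:
\begin{itemize}
\item[(H3)] $\sup_w\|f_w\|_\infty<\infty$.
\end{itemize}
The scaling function and its Legendre transform are
\[
\xi(q)=\lim_{n\to\infty}-\frac1n\log_2\sum_{w\in\Sigma_n}a_w^q,\qquad D(h)=\xi^*(h)=\inf_{q\in\R}\big(qh-\xi(q)\big).
\]
The function $\xi$ is analytic \cite{Ru}. The function $D$ equals $-\infty$ outside a compact interval $[h_-,h_+]\subset[\beta,\infty)$. On that interval it is continuous, concave and nonnegative, with maximum $1$.

The main theorem of \cite{Jin1} says that, almost surely, $d_F(h)=D(h)$ and equality holds in \eqref{A} for all $h\in(0,1)$ with $D(h)>0$. It assumes (H2), the bound (H1) for all real $q$, and that $\psi$ has finitely many zeros in $[0,1]$. The range spectrum for $h\ge1$ is explicitly left open there.

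\subsection{Main results}

Define
\[
\mathcal D(h)=\begin{cases}D(h)^+,&0<h<1,\\ \sup_{t\ge1}D(t)^+,&h=1,\\ (D(h)+1-h)^+,&h>1,\end{cases}
\]
and consider the identities
\begin{equation}\label{main}
\begin{gathered}
d_F(h)=\mathcal D(h),\qquad d_F^R(h)=\frac{\mathcal D(h)}h\wedge1,\\
d_F^G(h)=\Big(\frac{\mathcal D(h)}h\wedge\big(\mathcal D(h)+1-h\big)\Big)\vee\mathcal D(h).
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
{\rm(a)} With probability $1$, \eqref{main} holds for all $h\in(0,1]$.

{\rm(b)} Assume also {\rm(H3)}, $r_0\ge2$, $h_-<1$, and $\E\pi_w=0$ for all $w$. Then with probability $1$, \eqref{main} holds for all $h>0$.
\end{theorem}

\begin{theorem}\label{T2}
{\rm(a)} With probability $1$, $d_F^y(h)\le(D(h)-h)^+$ for all $y\in\R$ and all $h>0$.

{\rm(b)} Assume also {\rm(H3)}, and that $D(h)>h$ for some $h$, that is, $\xi(1)<0$. Then with probability $1$ there is an open set $U\subset F([0,1])$, dense in $F([0,1])$, such that
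\[
d_F^y(h)=(D(h)-h)^+\quad\text{for all }y\in U\text{ and all }h>0 .
\]
Moreover, $U\subset F(E_F(h))$ for every $h$ with $D(h)\ge h$.
\end{theorem}

\begin{remark}{\rm
(1) Theorem \ref{T1}(a) contains the theorem of \cite{Jin1}. It allows $\psi$ to vanish on all of $[0,1]$. It also covers Gaussian multipliers, which the negative moments required in \cite{Jin1} exclude.

(2) The condition $h_-<1$ holds whenever the theorem of \cite{Jin1} is not vacuous. If $h_-<1<h_+$, then $D(1)>0$, so $\mathcal D$ is positive on an interval to the right of $1$. There the range spectrum is $(D(h)+1-h)/h$, and not $D(h)/h$. This is consistent with \cite{BS}, where the exponent is computed after subtracting a polynomial.

(3) The set $U$ does not depend on $h$. Thus each $y\in U$ is a value of $F$ on uncountably many iso-H\"older sets when $h_-<h_+$.

(4) If the last two assumptions of Theorem \ref{T1}(b) are dropped, the proof still gives \eqref{main} for $h>1$ on the event $\{0\in U_1\}$ of Section \ref{lower}. We do not compute its probability in that generality. For levels outside $U$ we claim only the upper bound.
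}\end{remark}

We briefly describe the proof. Completeness of the wavelet basis implies that, at any point and within any sufficiently long window of scales, some wavelet is bounded away from zero. This makes the subshifts of \cite{Jin1} unnecessary, and it bounds the joint density of $F$ at any number of points. High moments then give estimates that hold simultaneously on a family of Cantor sets whose exponent may change with the scale. Under (H3), both $F$ and its formal derivative have continuous local times on these sets, and the local times depend continuously on the set. Hence a level charged by one exponent is charged by every admissible exponent. For the derivative, a local limit theorem shows that the level $0$ is charged. This produces the points with $h_F>1$.

Several of the tools are classical. Counting preimages through high moments goes back to Kaufman \cite{Kau}; see also Monrad and Pitt \cite{MP}. The Fourier approach to local times through local nondeterminism is due to Berman \cite{Be}. Kahane \cite{Ka} obtained an open set of levels for fractional Brownian motion restricted to a fixed compact set.

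Among related results, Roueff \cite{Ro} studies the whole graph of random wavelet series, and Otani \cite{Ot} the graph over iso-H\"older sets of randomized Weierstrass-type functions. For cascade functions, \cite{Jin2} obtains the value $D(h)-h$ for typical slices in almost every direction and leaves the horizontal direction open. Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK} find the dimension of the whole level set, for a set of levels of positive measure, for prevalent H\"older functions. De Lellis, Chang and Mayboroda \cite{DCM} do so for intermittent wavelet series with Gaussian multipliers, using a separation property of compactly supported wavelets related to Lemma \ref{nondeg} below. The last two results concern other models and do not split level sets according to the exponent.

Section \ref{prelim} contains the preliminaries. In Section \ref{proofs} we derive both theorems from three intermediate results, which are proved in Section \ref{inter}.

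\section{Gibbs coefficients, Cantor sets and wavelets}\label{prelim}

\subsection{Words and large deviations}

We write $w\succeq u$ if $u$ is a prefix of $w$. A non-dyadic point $x\in(0,1)$ is identified with its binary expansion. Its prefix of length $n$ is $x|_n$, and $|x\wedge x'|$ is the length of the longest common prefix of $x$ and $x'$. The interval $3I_w$ has the same center as $I_w$ and three times its length. Constants $c,C>0$ may change from line to line.

By the Gibbs property there is an integer $\Lambda\ge1$ such that
\begin{equation}\label{qm}
a_{uv}\asymp a_ua_v,\qquad 2^{-\Lambda|v|}a_u\le a_{uv}\le2^{-\beta|v|}a_u\qquad(u,v\in\Sigma_*).
\end{equation}
In particular $h_+\le\Lambda$. For an interval $B$ let $\mathcal W_n(B)=\{w\in\Sigma_n:-\frac1n\log_2a_w\in B\}$. Since $\xi$ is differentiable, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives
\begin{equation}\label{ld}
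\sup_{\operatorname{int}B}D\le\liminf_{n}\frac{\log_2\#\mathcal W_n(B)}n\le\limsup_{n}\frac{\log_2\#\mathcal W_n(B)}n\le\sup_{\overline B}D .
\end{equation}

Adjacent intervals can have very different coefficients. The next lemma controls this away from dyadic points. Put $t_w(x)=1+2^{|w|}|x-\lambda(w)|$.

\begin{lemma}\label{comp}
Let $x\in(0,1)$ be non-dyadic, $w\in\Sigma_j$ and $\varrho\ge0$. If $\dist(2^nx,\Z)\ge2^{-\varrho}$ for $|w\wedge x|<n\le j$, then
\[
\big|\log_2(a_w/a_{x|_j})\big|\le\Lambda\big(\log_2t_w(x)+\varrho+1\big).
\]
\end{lemma}

\begin{proof}
We may assume $i=|w\wedge x|<j$. Then $\lambda(w)$ is not interior to $I_{x|_{i+1}}$, so $|x-\lambda(w)|\ge2^{-i-1-\varrho}$ and $j-i\le\log_2t_w(x)+\varrho+1$. Both coefficients lie between $2^{-\Lambda(j-i)}a_{x|_i}$ and $a_{x|_i}$.
\end{proof}

\subsection{Cantor sets with prescribed exponents}

There are numbers $\eta_i\to0$ and nonempty sets $\mathcal A_i(h)\subset\Sigma_i$, for $i\ge1$ and $h\in[h_-,h_+]$, such that $h\mapsto\mathcal A_i(h)$ takes at most $i$ values and
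\[
|\log_2\#\mathcal A_i(h)-iD(h)|\le i\eta_i,\qquad|\log_2a_v+ih|\le i\eta_i\quad(v\in\mathcal A_i(h)).
\]
Indeed, cover $[h_-,h_+]$ by at most $k$ open intervals of length $O(1/k)$, and let $\mathcal A_i(h)=\mathcal W_i(B)$ for one such interval $B\ni h$. By \eqref{ld} and the uniform continuity of $D$, it suffices to let $k=k(i)\le i$ tend to infinity slowly, taking $\mathcal A_i(h)=\Sigma_i$ for finitely many initial $i$.

A \emph{strategy} is a sequence $\theta=(\theta_i)_{i\ge1}$ in $[h_-,h_+]$. A constant strategy is denoted by its value. For $u\in\Sigma_*$ let $K_{u,\theta}$ be the compact set of points with expansion
\[
u\;01v_1\;01v_2\;01v_3\cdots,\qquad v_i\in\mathcal A_i(\theta_i).
\]
Let $\nu_{u,\theta}$ be the law of this point when the $v_i$ are independent and uniformly distributed. Put $\mathcal T_n(u,\theta)=\{x|_n:x\in K_{u,\theta}\}$.

Let $i(m)\le\sqrt{2m}$ be the index of the block $01v_i$ containing the $m$-th digit after $u$. By \eqref{qm}, for $x\in K_{u,\theta}$ and $w=x|_{|u|+n}$,
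\begin{equation}\label{K}
\begin{split}
\log_2(a_w/a_u)&=-\sum_{m=1}^n\theta_{i(m)}+o(n),\\
\log_2\nu_{u,\theta}(I_w)&=-\sum_{m=1}^nD(\theta_{i(m)})+o(n).
\end{split}
\end{equation}
The errors are $O(\sqrt n+\sum_{i\le i(n)}i\eta_i)$, uniformly in $u$, $\theta$ and $x$.

Two strategies are \emph{$n$-equivalent} if they give the same sets $\mathcal A_i(\theta_i)$ for $i\le i(n)$. Their measures then agree on all $I_w$ with $|w|\le n$. There are at most $i(n)!=2^{o(n)}$ classes.

Call $x\in I_u$ \emph{$u$-tame} if
\[
\dist(2^{|u|+n}x,\Z)\ge2^{-8\sqrt{n+1}}\qquad\text{for all }n\ge0.
\]
The points of $K_{u,\theta}$ are $u$-tame, and so are the points $x_w=\lambda(w)+2^{-|w|}/3$ with $w\in\mathcal T_m(u,\theta)$, $m\ge|u|$. The reason is that in their expansions the pattern $01$ occurs within $8\sqrt{n+1}$ digits after rank $|u|+n$. For a $u$-tame point, Lemma \ref{comp} applies with $\varrho=8\sqrt{j-|u|+1}$ if $w\succeq u$, and with $\varrho=|u|+8\sqrt{j+1}$ for every $w\in\Sigma_j$.

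\subsection{The pointwise regularity of $F$}

For $x\in(0,1)$ let
\[
\alpha(x)=\liminf_{n\to\infty}-\frac1n\log_2\max\{a_w:w\in\Sigma_n,\ x\in3I_w\}\in[\beta,\Lambda].
\]
By Lemma \ref{comp} and \eqref{K},
\begin{equation}\label{alphaK}
\theta_i\to h\quad\Longrightarrow\quad\alpha=h\text{ on }K_{u,\theta}.
\end{equation}
We treat $F$ and its formal derivative together. For $r\in\{0,1\}$ put
\[
\phi_w(x)=\psi^{(r)}\big(2^{|w|}(x-\lambda(w))\big),\qquad b_w=2^{r|w|}a_w,\qquad X_r=\sum_w\pi_wb_w\phi_w .
\]
Thus $X_0=F$. The value of $r$ in $\phi_w$ and $b_w$ will be clear from the context. By (H1) and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{pi}
\sup_w2^{-\epsilon|w|}|\pi_w|<\infty\qquad\text{for every }\epsilon>0.
\end{equation}

The next lemma is a version of Jaffard's wavelet criterion \cite{Ja}, as used in \cite{BS}. We prove it under our hypotheses.

\begin{lemma}\label{reg}
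With probability $1$, for all $x\in(0,1)$:
\begin{itemize}
\item[(i)] $\alpha(x)\wedge1\le h_F(x)\le\alpha(x)$.
\item[(ii)] If $r_0\ge2$ and $\alpha(x)>1$, the series $X_1(x)$ converges absolutely. If $X_1(x)\ne0$, then $h_F(x)=1$. If $X_1(x)=0$, then $h_F(x)\ge\alpha(x)\wedge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $p=1$ for (i) and $p=2$ for (ii). Fix $h$ with $p-1<h<\alpha(x)\wedge p$ and a small $\epsilon>0$. For $w\in\Sigma_j$ let $i\le j$ be maximal with $x\in3I_{w|_i}$. Then $2^{j-i}\le2t_w(x)$, so $a_w\le a_{w|_i}\le C2^{-jh}t_w(x)^h$. By \eqref{pi} and the decay of $\psi$,
\[
\sum_{w\in\Sigma_j}\big|\pi_wa_w(\psi_w)^{(l)}(x')\big|\le C2^{j(l-h+\epsilon)}(1+2^j|x-x'|)^h\qquad(0\le l\le p).
\]
Let $F_j=\sum_{w\in\Sigma_j}\pi_wa_w\psi_w$, and let $P_j$ be its Taylor polynomial of degree $p-1$ at $x$. For $|x'-x|\le2^{-n}$ we get
\begin{gather*}
\sum_{j\le n}|F_j(x')-P_j(x')|+\sum_{j>n}|P_j(x')|\le C2^{-n(h-\epsilon)},\\
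\sum_{n<j\le4n/\beta}|F_j(x')|\le Cn2^{-n(h-4\epsilon/\beta)}.
\end{gather*}
The remaining $F_j$ contribute $O(2^{-2n})$, since $\|F_j\|_\infty\le C2^{-j\beta/2}$. Hence $F(x')-\sum_jP_j(x')=O(|x'-x|^{h'})$ for every $h'<\alpha(x)\wedge p$. This proves (ii) and the first inequality in (i).

For the second, fix $\epsilon>0$ and $k$ with $2^k\epsilon>1$. By (H2), the probability that some $w\in\Sigma_n$ has $\max_{v\in\Sigma_k}|\pi_{wv}|\le2^{-\epsilon n}$ is at most $2^{n-2^k\epsilon n+o(n)}$. So almost surely this happens for only finitely many $n$. The series defines a bounded function on $\R$. If $0<h<h_F(x)$, $w\in\Sigma_n$, $x\in3I_w$ and $v\in\Sigma_k$, then orthogonality and $\int\psi=0$ give
\[
|\pi_{wv}|a_{wv}=2^{n+k}\Big|\int_\R(F-F(x))\psi_{wv}\Big|\le C2^{-nh}.
\]
Thus $a_w\le C2^{-n(h-\epsilon)}$, and $\alpha(x)\ge h-\epsilon$.
\end{proof}

\subsection{Non-vanishing wavelets and joint densities}

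\begin{lemma}\label{nondeg}
There are $c_0>0$ and $M\in\N$ with the following property. For $r\in\{0,1\}$, $x\in\R$ and $n\ge0$, there are integers $j\in[n,n+M)$ and $k$ such that $|2^jx-k|\le M$ and $|\psi^{(r)}(2^jx-k)|\ge c_0$.
\end{lemma}

\begin{proof}
By dilation and integer translation we may take $n=0$ and $x\in[0,1]$. By compactness, it is enough to show that for each $x$ there are $j\ge0$ and $k$ with $\psi^{(r)}(2^jx-k)\ne0$.

Suppose this fails at $x$. For $g\in C_c^\infty(\R)$ write $g=\sum_{j,k}g_{j,k}\psi(2^j\cdot-k)$. We have $|g_{j,k}|\le C2^j\|g\|_1$. A $1$-smooth wavelet satisfies $\int\psi=\int t\psi(t)\dd t=0$ \cite[Section 5.5]{Da}, so also $|g_{j,k}|\le C4^{-j}\|g''\|_\infty$. The expansion and its derivative therefore converge locally uniformly. Only the terms with $j<0$ contribute to $g^{(r)}(x)$, whence $|g^{(r)}(x)|\le C\|g\|_1$ for all $g\in C_c^\infty(\R)$. This is impossible.
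\end{proof}

Say that $w$ is \emph{adapted} to $x$ if $2^{|w|}|x-\lambda(w)|\le M$ and $|\phi_w(x)|\ge c_0$. If $x\in I_u$ and $\dist(x,\partial I_u)\ge(M+1)2^{-n}$, the lemma provides a word $w\succeq u$ adapted to $x$ with $n\le|w|<n+M$.

Let $I\subset(0,1)$ be compact, and apply this with $r=1$ and a fixed large $n$. Since $\psi'$ is uniformly continuous, for close $x,x'\in I$ one of finitely many words satisfies $|\psi_w(x)-\psi_w(x')|\ge c|x-x'|$. Conditioning on all multipliers but $\pi_w$, we get
\begin{equation}\label{incr}
\PP\big(|F(x)-F(x')|\le\rho\big)\le\frac{C_I\,\rho}{|x-x'|}\qquad(x,x'\in I,\ 0<|x-x'|\le c_I,\ \rho>0).
\end{equation}

Given points $x_1,\dots,x_N$, put
\[
g_w(\zeta)=\Big|\widehat f_w\Big(b_w\sum_{l=1}^N\zeta_l\phi_w(x_l)\Big)\Big|,\qquad\zeta\in\R^N,\quad\widehat f_w(\tau)=\E e^{\mathrm i\tau\pi_w}.
\]
The characteristic function of $(X_r(x_l))_{l\le N}$ has modulus $\prod_wg_w$. So the integral of any subproduct bounds the density of this vector.

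\begin{lemma}\label{lnd}
Let $x_1,\dots,x_N\in I_u$, and let $n_i$ be integers such that $\dist(x_i,\partial I_u\cup\{x_1,\dots,x_{i-1}\})\ge2^{-n_i}$. There is a set $S$ of $2N$ distinct words $w_i,w_i'\succeq u$, with $w_i,w_i'$ adapted to $x_i$ and of length in $[n_i,n_i+C_N]$, such that
\[
\int_{\R^N}\prod_{w\in S}g_w(\zeta)\dd\zeta\le C_N\prod_{w\in S}\big(\|f_w\|_\infty/b_w\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $M'$ be large in terms of $N$. Choose the words one at a time. Among $2N$ consecutive windows of $M$ generations starting at $n_i+M'$, one contains the length of no word already chosen. Take a word adapted to $x_i$ in that window.

The matrix $(\phi_{w_i}(x_l))_{i,l}$ has bounded entries, and its diagonal entries are at least $c_0$ in modulus. Its entries with $l<i$ tend to $0$ uniformly as $M'\to\infty$. Every permutation other than the identity uses such an entry, so the determinant is at least $c_0^N/2$ in modulus. A change of variables and Plancherel's formula give $\int\prod_ig_{w_i}^2\le C_N\prod_i\|f_{w_i}\|_\infty/b_{w_i}$. The same holds for the $w_i'$. Now apply the Cauchy--Schwarz inequality.
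\end{proof}

Suppose that $x_1,\dots,x_N$ are distinct $u$-tame points of $I_z$, where $z\succeq u$. Set
\begin{equation}\label{mi}
m_1=|z|,\qquad m_i=\max_{l<i}|x_i\wedge x_l|\quad(i\ge2).
\end{equation}
The interior of $I_{x_i|_{m_i+1}}$ misses $\partial I_u\cup\{x_1,\dots,x_{i-1}\}$. We can therefore take $m_i\le n_i\le m_i+C\sqrt{m_i-|u|+1}$. By \eqref{qm} and Lemma \ref{comp},
\begin{equation}\label{tame}
\int_{\R^N}\prod_{w\in S}g_w\dd\zeta\le\prod_{w\in S}\|f_w\|_\infty^{1/2}\prod_{i=1}^N\frac{2^{C_N\sqrt{m_i-|u|+1}}}{b_{x_i|_{m_i}}},
\end{equation}
where $C_N$ does not depend on $u$ or $z$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{proofs}

\subsection{Upper bound estimation}

For a closed interval $B$, possibly unbounded, and $t>0$, let
\[
A(B,t)=\{x\in(0,1):\alpha(x)\in\operatorname{int}B,\ h_F(x)>t\},\qquad\Delta=\sup_BD^+.
\]

\begin{proposition}\label{up}
With probability $1$, $\dim_HA(B,t)\le\Delta\wedge(\Delta+1-t)^+$, and
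\[
\dim_H\big(A(B,t)\cap F^{-1}(y)\big)\le(\Delta-t)^+\qquad\text{for all }y\in\R.
\]
\end{proposition}

\begin{proof}
If $x\in A(B,t)$, then for infinitely many $n$ there is $w\in\mathcal W_n(B)$ such that $x\in3I_w$ and the oscillation of $F$ on $3I_w$ is at most $2^{-nt}$. By \eqref{ld}, $\#\mathcal W_n(B)\le2^{n\Delta+o(n)}$. By \eqref{incr}, the expected number of $w\in\mathcal W_n(B)$ with such a small oscillation and with $I_w$ in a fixed compact subset of $(0,1)$ is at most $2^{n(\Delta+1-t)+o(n)}$. These two counts give the first assertion.

For the second, fix $\eta\in(0,1)$ and $N>t/\eta$, and let $k=\lfloor\eta n\rfloor$. For $y\in2^{-nt}\Z\cap[-n,n]$ and $z\in\Sigma_k$ with $I_z\subset(0,1)$, put
\[
Z_z(y)=\#\{w\in\mathcal W_n(B):w\succeq z,\ |F(\lambda(w))-y|\le2^{1-nt}\}.
\]
If $I_{z_1},\dots,I_{z_N}$ are pairwise disjoint, Lemma \ref{lnd} applies to points $x_i\in I_{z_i}$ with $r=0$, $u=\varnothing$ and $n_i=k$. With (H2) and \eqref{qm} it yields
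\[
\E\prod_{i=1}^NZ_{z_i}(y)\le2^{Nn(\Delta-t+\Lambda\eta)+o(n)}.
\]
Call $z$ \emph{heavy} for $y$ if $Z_z(y)>2^{n(\Delta-t+(\Lambda+2)\eta)}$. The probability that some grid point $y$ has $N$ heavy words with disjoint intervals is at most $2^{nt+Nk-2N\eta n+o(n)}$, which is summable. So almost surely, for large $n$, each grid point has fewer than $2N$ heavy words.

Now let $y\in\R$ be arbitrary, and use at stage $n$ the nearest grid point. Take the intervals $3I_z$ with $z$ heavy, and the intervals $3I_w$ with $w$ counted by a word $z$ that is not heavy. There are fewer than $2N$ of the first kind and at most $2^{n(\Delta-t+(\Lambda+3)\eta)}$ of the second. Every point of $A(B,t)\cap F^{-1}(y)$ is covered at infinitely many stages. Hence this set has dimension at most $(\Delta-t+(\Lambda+3)\eta)^+$. Let $\eta\to0$ along a sequence.
\end{proof}

Apply the proposition to all rational $t$ and all $B$ with rational or infinite endpoints, and recall that $D^+$ is upper semicontinuous. We ignore the points $0$ and $1$. By Lemma \ref{reg}, $\alpha=h$ on $E_F(h)$ if $h<1$, and also if $1<h<2$ and $r_0\ge2$. Moreover $\alpha\ge1$ on $E_F(1)$. This gives $d_F(h)\le\mathcal D(h)$ in these cases. For $h\ge2$, taking $B=\R$ and $t\uparrow2$ gives $d_F(h)=0=\mathcal D(h)$. With Theorem A, all the upper bounds in Theorem \ref{T1} follow.

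In the same way $d_F^y(h)\le(D(h)-h)^+$ for $h<1$. For $h\ge1$, taking $B=\R$ and $t\uparrow1$ gives $d^y_F(h)=0$. This proves Theorem \ref{T2}(a).

\subsection{Lower bound estimation for $h\le1$}

The first intermediate result limits the number of cylinders that $F$ can send near one value.

\begin{theorem}\label{count}
With probability $1$ the following holds for every $u$, every $h\in[h_-,h_+]$, every strategy $\theta$ eventually equal to $h$, and every $\epsilon>0$. For all large $n$, all words $z$ with $|z|\le n$ and all $y\in\R$,
\[
\#\{w\in\mathcal T_n(u,\theta):w\succeq z,\ |F(x_w)-y|\le2^{-nh}\}\le2^{\epsilon n+(n-|z|)(D(h)-h)^+}.
\]
\end{theorem}

We use it as follows. Let $\theta$ be eventually equal to $h$, and put $e=(D(h)-h)^+$. Suppose that $K_{u,\theta}\cap E_F(h)$ carries a nonzero finite measure $\nu$, possibly random, with $\nu(I_w)\le2^{-s|w|+o(|w|)}$. Then
\begin{equation}\label{image}
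d_F(h)\ge s,\qquad d_F^R(h)\ge\frac{s-e}h,\qquad d_F^G(h)\ge\frac{s-(1-h)e}h\ \text{ if }h<1.
\end{equation}
Indeed, fix $\epsilon>0$. For some $n_0$, the set $A$ of $x\in K_{u,\theta}\cap E_F(h)$ such that $F$ has oscillation at most $2^{-n(h-\epsilon)}$ on $I_{x|_n}$ for all $n\ge n_0$ has positive measure. If $V$ is an interval of length $2^{-nh}$ and $n$ is large, Theorem \ref{count}, used at $O(2^{\epsilon n})$ levels, gives
\[
\nu\big(A\cap I_z\cap F^{-1}(V)\big)\le2^{-n(s-3\epsilon)+(n-|z|)e}.
\]
Take $z=\varnothing$ for the range and $|z|=\lfloor nh\rfloor$ for the graph. The mass distribution principle gives \eqref{image}.

Let $h\in[h_-,h_+]$ with $h<1$. Then $K_{\varnothing,h}\subset E_F(h)$ by \eqref{alphaK} and Lemma \ref{reg}. By \eqref{K}, we may apply \eqref{image} to $\nu_{\varnothing,h}$ with $s=D(h)$. If $D(h)\le h$, both the range and the graph bound equal $D(h)/h$. Otherwise they equal $1$ and $D(h)+1-h$. This proves \eqref{main} for $h<1$.

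For $h=1$ we may assume $\mathcal D(1)>0$. Choose $t\ge1$ with $D(t)=\mathcal D(1)$, and let $\nu=\nu_{\varnothing,t}$. We have $h_F\ge1$ on $K_{\varnothing,t}$. For fixed $x\in(0,1)$, \eqref{incr} shows that almost surely $|F(x+2^{-n})-F(x)|>n^{-2}2^{-n}$ for large $n$, so that $h_F(x)\le1$. By Fubini's theorem, almost surely $\nu(E_F(1))=1$. Hence $d_F^G(1)\ge d_F(1)\ge\mathcal D(1)$.

Restrict $\nu$ to a short interval of positive mass, and let $0<s<\mathcal D(1)\le 1$. On that interval \eqref{incr} gives $\E|F(x)-F(x')|^{-s}\le C|x-x'|^{-s}$. Since $\nu$ has finite $s$-energy, so has, almost surely, the image of the restriction under $F$. Thus $d_F^R(1)\ge s$, and Theorem \ref{T1}(a) is proved.

\subsection{Lower bound estimation for level sets and for $h>1$}\label{lower}

Assume (H3). Let $r\in\{0,1\}$ with $r<r_0$, and suppose that the interval
\[
J_r=\{h>r:D(h)>h-r\}
\]
is not empty. The second intermediate result provides local times.

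\begin{theorem}\label{lt}
Let $J\subset J_r$ be a compact interval and $u\in\Sigma_*$. With probability $1$, for all $\theta\in J^\N$ and $z\succeq u$, the function $X_r$ is continuous on $K_{u,\theta}$, and the image of $\nu_{u,\theta}|_{I_z}$ under $X_r$ has a continuous density $L_z^{u,\theta}$. Moreover, with $L^{u,\theta}=L_u^{u,\theta}$:
\begin{itemize}
\item[(i)] For each $\epsilon>0$ there is a random $C$, independent of $\theta$ and $z$, such that $\|L_z^{u,\theta}\|_\infty\le C2^{\epsilon|z|}\nu_{u,\theta}(I_z)/b_z$.
\item[(ii)] $\|L^{u,\theta}-L^{u,\theta'}\|_\infty\to0$ as the number of common initial terms of $\theta,\theta'\in J^\N$ tends to infinity.
\end{itemize}
\end{theorem}

Apply it to all $u$ and to a sequence of compact intervals increasing to $J_r$. Fix $h_*\in J_r$ and define the open set
\[
U_r=\bigcup_{u\in\Sigma_*}\{y:L^{u,h_*}(y)>0\}.
\]
Let $y\in U_r$ and $h\in J_r$. By (ii), there are $u$ and $\theta=(h_*,\dots,h_*,h,h,\dots)$ with $L^{u,\theta}(y)>0$. By continuity, $L^{u,\theta}_z=L^{u,\theta}_{z0}+L^{u,\theta}_{z1}$ everywhere. Also $L^{u,\theta}_z(y)>0$ forces $y\in X_r(K_{u,\theta}\cap I_z)$. So the masses $\nu^y(I_z)=L_z^{u,\theta}(y)$ define a nonzero measure, and by (i) and \eqref{K},
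\begin{equation}\label{nuy}
\begin{gathered}
\nu^y\text{ is carried by }K_{u,\theta}\cap X_r^{-1}(y),\\
\nu^y(I_z)\le2^{-|z|(D(h)-h+r)+o(|z|)}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Take $r=0$ and $U=U_0$. For each $u$, the set $\{L^{u,h_*}>0\}$ is a nonempty subset of $F(I_u)$. So $U$ is dense in $F([0,1])$. Every $h\in J_0$ is less than $1$, so $K_{u,\theta}\subset E_F(h)$ in \eqref{nuy}. Thus $d_F^y(h)\ge D(h)-h>0$ for all $y\in U$ and $h\in J_0$. For the other $h$, part (a) gives $d_F^y(h)=0$.

It remains to show that $y\in F(E_F(h))$ when $y\in U$ and $D(h)=h$. By concavity there are $h_k\in J_0$ tending to $h$. Start from $\theta^0=h_*$ and a word $u$ with $L^{u,h_*}(y)>0$. Obtain $\theta^k$ from $\theta^{k-1}$ by replacing all terms beyond rank $i_k$ by $h_k$. If $i_k$ increases fast enough, (ii) gives $L^{u,\theta^k}(y)>0$ for every $k$. Choose $x_k\in K_{u,\theta^k}$ with $F(x_k)=y$. The $\theta^k$ converge termwise to a strategy $\theta$ with $\theta_i\to h$. Any limit point $x$ of $(x_k)$ lies in $K_{u,\theta}$ and satisfies $F(x)=y$. Since $h\le1$, \eqref{alphaK} and Lemma \ref{reg} give $h_F(x)=h$.
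\end{proof}

For $h>1$ we need one particular level of $X_1$. This is the third intermediate result.

\begin{proposition}\label{zero}
Under the assumptions of Theorem \ref{T1}{\rm(b)}, if $J_1\ne\emptyset$ then $0\in U_1$ with probability $1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Only the lower bounds for $h\in J_1\subset(1,2)$ remain. Use \eqref{nuy} with $r=1$ and $y=0$. By \eqref{alphaK} and Lemma \ref{reg}, $K_{u,\theta}\cap X_1^{-1}(0)\subset E_F(h)$. Now \eqref{image} applies with $s=D(h)+1-h$ and $e=0$. It gives $d_F(h)\ge\mathcal D(h)$ and $d_F^R(h)\ge\mathcal D(h)/h$. Finally $d_F^G(h)\ge d_F(h)$ by projection.
\end{proof}

\section{Proofs of the intermediate results}\label{inter}

\subsection{Proof of Theorem \ref{count}}

By countability we may fix $u$, $\epsilon$ and $i_0$, and consider only strategies that are constant from rank $i_0$ on. We may also assume $z\succeq u$. All terms $o(n)$ below are uniform in these strategies, in $z$ and in $y$. By \eqref{K}, for $m\le n$, a word $v\in\mathcal T_m(u,\theta)$ satisfies $a_v=2^{-mh+o(n)}$ and has $2^{(n-m)D(h)+o(n)}$ extensions in $\mathcal T_n(u,\theta)$.

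Let $Z$ be the count in the statement, with radius $3\cdot2^{-nh}$ in place of $2^{-nh}$. Let $Q=2^{(n-|z|)(D(h)-h)^+}$. Consider distinct words $v_1,\dots,v_N\succeq z$ in $\mathcal T_n(u,\theta)$, and define $m_i$ by \eqref{mi} for the points $x_{v_i}$. By \eqref{tame} and (H2), the probability that all these words are counted is at most $2^{o(n)}\prod_i2^{-(n-m_i)h}$. With $v_1,\dots,v_{i-1}$ fixed,
\[
\sum_{v_i}2^{-(n-m_i)h}\le N\sum_{m=|z|}^n2^{(n-m)(D(h)-h)+o(n)}\le2^{o(n)}Q .
\]
Summing over $v_N,\dots,v_1$ in turn gives $\E[Z(Z-1)\cdots(Z-N+1)]\le2^{o(n)}Q^N$. Hence
\begin{equation}\label{tail}
\PP\big(Z>2^{\epsilon n/2}Q\big)\le2^{-N\epsilon n/2+o(n)}.
\end{equation}

Group the strategies according to their $n$-equivalence class and the value of $\lfloor nh\rfloor$. Choose a representative in each of the $2^{o(n)}$ groups. Apply \eqref{tail} to the representatives, to all $z$, and to all $y\in2^{-\Lambda n}\Z\cap[-n,n]$. This makes at most $2^{(\Lambda+1)n+o(n)}$ events. If $N\epsilon/2>\Lambda+1$, then almost surely none of them occurs for large $n$.

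Since $F$ is bounded, for large $n$ every count in the statement is at most one of these counts $Z$. Passing to the representative changes $Q$ by a factor $2^{o(n)}$, because $D$ is uniformly continuous on $[h_-,h_+]$. \qed

\subsection{Proof of Theorem \ref{lt}}

The proof rests on the following estimate, in the setting of the theorem. It is essential that $\gamma_0$ does not depend on $N$.

\begin{proposition}\label{key}
There is $\gamma_0\in(0,1)$ such that for $0<\gamma\le\gamma_0$ and $N\ge2$ there is a constant $C$ with the following property. For all $u$, $\theta\in J^\N$ and $z\succeq u$, with $\nu=\nu_{u,\theta}$,
\[
\int_{I_z^N}\int_{\R^N}\prod_{w\succeq u}g_w(\zeta)\prod_{i=1}^N(1+b_u|\zeta_i|)^\gamma\dd\zeta\dd\nu^{\otimes N}\le C\Big(2^{66\Lambda\gamma(|z|-|u|)}\frac{\nu(I_z)}{b_z}\Big)^N.
\]
\end{proposition}

Fix $u$ and let $K=\bigcup_{\theta\in J^\N}K_{u,\theta}$. Since $\min J>r$, Lemma \ref{comp}, \eqref{K} and \eqref{pi} give $\sum_{w\in\Sigma_j}|\pi_wb_w\phi_w|\le C2^{-cj}$ on $K$, with $c$ deterministic. Since $r<r_0$, the function $\sum_{w\in\Sigma_j}\pi_wb_w\phi_w$ is $C4^j$-Lipschitz. So $X_r$ is almost surely H\"older continuous on $K$, with a deterministic exponent $\delta\in(0,1]$.

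Take smooth even functions $\chi_m\ge0$, $m\ge0$, forming a standard dyadic partition of unity. Thus $\chi_m$ is supported in $|\zeta|\le2^{m+1}$, and in $|\zeta|\ge2^{m-1}$ if $m\ge1$. Put
\[
\Gamma_m(t)=\frac1{2\pi}\int\chi_m(\zeta)e^{\mathrm i\zeta t}\dd\zeta,\qquad L_{z,m}^\theta(y)=\int_{I_z}\Gamma_m(X_r(x)-y)\dd\nu_{u,\theta}(x),
\]
and $V_z^\theta=\nu_{u,\theta}(I_z)/b_z$. The function $\Gamma_m$ is real, and $\chi_m(\zeta)\le C2^{-\gamma m}(1+b_u|\zeta|)^\gamma$. For even $N$, Fubini's theorem and Proposition \ref{key} therefore give
\[
\E|L_{z,m}^\theta(y)|^N\le C\big(2^{-\gamma m+66\Lambda\gamma|z|}V_z^\theta\big)^N.
\]
By Markov's inequality, for fixed $\theta$ and $y$ the bound
\begin{equation}\label{piece}
|L_{z,m}^\theta(y)|\le2^{-\gamma m/2+67\Lambda\gamma|z|}V_z^\theta
\end{equation}
fails with probability at most $C2^{-N\gamma(m+|z|)/2}$.

Let $n=\lceil3(m+|z|+1)/\delta\rceil$. The function $\Gamma_m$ is $C4^m$-Lipschitz, and $b_z\le2^{|z|}$. So if $\theta,\theta'$ are $n$-equivalent and $|y-y'|\le2^{-n}$, then $V_z^\theta=V_z^{\theta'}$ and
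\begin{equation}\label{net}
|L_{z,m}^\theta(y)-L_{z,m}^{\theta'}(y')|\le C4^m2^{-\delta n}\nu_{u,\theta}(I_z)\le C2^{-m}V_z^\theta,
\end{equation}
with $C$ random. Fix an integer $Y$. For given $m$ and $|z|$, consider all $z$, one strategy of $J^\N$ in each class, and all $y\in2^{-n}\Z\cap[-Y,Y]$. There are at most $C2^{3n}$ such triples. If $N$ is large, then almost surely \eqref{piece} fails for only finitely many of them, over all $m$ and $|z|$. By \eqref{net}, the bound \eqref{piece} then holds up to a random constant for all $m$, $z$, $\theta$ and $|y|\le Y$. This is true simultaneously for all integers $Y$ and for a sequence of $\gamma$ tending to $0$.

Take $Y>\sup_K|X_r|$. The series $\sum_mL_{z,m}^\theta$ converges uniformly on $[-Y,Y]$. It also converges, as a distribution, to the image of $\nu_{u,\theta}|_{I_z}$, whose support is a compact subset of $(-Y,Y)$. This gives the continuous density and (i).

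For (ii), note that the convergence is uniform in $\theta$. For fixed $m$, the first inequality of \eqref{net} holds for all large $n$, and its right side tends to $0$. \qed

\subsection{Proof of Proposition \ref{key}}

We first record that (H1) and (H3) imply
\begin{equation}\label{cf}
|\widehat f_w(\tau)|\le\exp\big(-c(\tau^2\wedge1)\big)\qquad(w\in\Sigma_*,\ \tau\in\R).
\end{equation}
Indeed, choose $Y$ with $\PP(|\pi_w|\le Y)\ge1/2$ for all $w$. For $\tau\ne0$ write $|\widehat f_w(\tau)|=\E\cos(\tau\pi_w-\vartheta)$. For $\delta\in(0,1)$, the set of $s\in[-Y,Y]$ with $\dist(\tau s-\vartheta,2\pi\Z)\le\delta(|\tau|\wedge1)$ has Lebesgue measure at most $C_Y\delta$. For a small fixed $\delta$, (H3) shows that $\pi_w$ lies in $[-Y,Y]$ and outside this set with probability at least $1/4$. This gives \eqref{cf}.

The measure $\nu$ has no atoms, since $\min_JD>0$. So we may fix distinct points $x_1,\dots,x_N\in K_{u,\theta}\cap I_z$. Let $m_i$ and $S$ be as in \eqref{mi} and \eqref{tame}. The words in $S$ make the integral converge. We show that the other words absorb the weight.

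\smallskip
\emph{Step 1: isolating the points.} Put $q_i=\max_{l\ne i}|x_i\wedge x_l|-|u|$. The binary tree spanned by the points has $N-1$ branching vertices, of depths $m_2,\dots,m_N$. The last branching vertex above $x_i$ has depth $|u|+q_i$, and each vertex plays this role for at most two points. Hence
\begin{equation}\label{qi}
\sum_iq_i\le2\sum_i(m_i-|u|).
\end{equation}
By tameness, the distance from $x_i$ to $\partial I_u$ and to every other $x_l$ is at least $2^{-|u|-q_i'}$, where $q_i'=2q_i+19$.

\smallskip
\emph{Step 2: decay in $\zeta$.} Fix $\zeta$, and let $t_i=\log_2(1+b_u|\zeta_i|)$ and $t_*=\max_it_i$. Call $i$ \emph{active} if
\[
t_i\ge t_*/N\qquad\text{and}\qquad t_i\ge8\Lambda q_i'+T_N,
\]
where $T_N$ is a large constant. Let $i$ be active. By Lemma \ref{nondeg}, there are at least $t_i/(4\Lambda M)-2$ words $w\succeq u$ adapted to $x_i$ whose length $|u|+n$ satisfies
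\[
t_i/(4\Lambda)\le n\le t_i/(2\Lambda).
\]
For such a word $n-q_i'\ge t_i/(8\Lambda)$. So for $l\ne i$,
\[
2^{|w|}|x_l-\lambda(w)|\ge2^{t_i/(8\Lambda)}-M\ge\tfrac12\,2^{t_i/(8\Lambda)}>M .
\]
In particular $w$ is adapted to no other $x_l$. The decay of $\psi^{(r)}$ at order $8\Lambda N$ gives $|\phi_w(x_l)|\le C_N2^{-Nt_i}\le C_N2^{-t_*}$, with $C_N$ independent of $T_N$. Also $b_u|\zeta_l|\le2^{t_*}$ and $b_w\ge2^{-t_i/2}b_u$. Therefore
\[
b_w\Big|\sum_l\zeta_l\phi_w(x_l)\Big|\ge2^{-t_i/2}\big(c_0(2^{t_i}-1)-NC_N\big)\ge1
\]
if $T_N$ is large enough. By \eqref{cf}, $g_w(\zeta)\le e^{-c}$ for each of these words. At most $2N$ of them lie in $S$, so
\[
\prod_{w\succeq u,\ w\notin S}g_w(\zeta)\le C\,2^{-\kappa\sum_{i\text{ active}}t_i},
\]
where $\kappa>0$ does not depend on $N$.

The indices with $t_i<t_*/N$ contribute at most $t_*$ to $\sum_it_i$. Hence
\[
\sum_it_i\le2\sum_{t_i\ge t_*/N}t_i\le2\sum_{i\text{ active}}t_i+32\Lambda\sum_iq_i+C .
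\]
With \eqref{qi}, this gives for $\gamma\le\kappa/2$
\[
\prod_{w\succeq u,\ w\notin S}g_w(\zeta)\prod_i(1+b_u|\zeta_i|)^\gamma\le C\prod_i2^{64\Lambda\gamma(m_i-|u|)}.
\]

\smallskip
\emph{Step 3: integration.} By Step 2, \eqref{tame} and (H3), the integral in $\zeta$ is at most
\[
C\prod_{i=1}^N\frac{2^{65\Lambda\gamma(m_i-|u|)}}{b_{x_i|_{m_i}}}.
\]
Let $s=\min_{h\in J}(D(h)-h+r)>0$. By \eqref{K}, for $x\in K_{u,\theta}\cap I_z$ and $m\ge|z|$,
\[
\frac{\nu(I_{x|_m})}{b_{x|_m}}\le C2^{\Lambda\gamma(m-|u|)-s(m-|z|)}\frac{\nu(I_z)}{b_z}.
\]
Choose $\gamma_0\le\kappa/2$ in $(0,1)$ with $66\Lambda\gamma_0<s$. For $i\ge2$ and fixed $x_1,\dots,x_{i-1}$, the integral of the $i$-th factor in $x_i$ is at most
\[
\sum_{l<i}\sum_{m\ge|z|}2^{65\Lambda\gamma(m-|u|)}\frac{\nu(I_{x_l|_m})}{b_{x_l|_m}}\le C2^{66\Lambda\gamma(|z|-|u|)}\frac{\nu(I_z)}{b_z}.
\]
The same bound holds for $i=1$. Integrate in $x_N,\dots,x_1$ in turn. No constant depends on $u$, $\theta$ or $z$. \qed

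\subsection{Proof of Proposition \ref{zero}}

Here $r=1$, so $b_w=2^{|w|}a_w$. We choose words $u$ along which $b$ first grows and then stays nearly constant. The growth makes any fixed number of generations negligible. The constant stretch makes $X_1(x)$ nearly Gaussian.

\smallskip
\emph{Step 1: the words $u$.} Since $h_-<1<h_*$, for large $i$ any two words $v_+\in01\mathcal A_i(h_-)$ and $v_-\in01\mathcal A_i(h_*)$ satisfy
\[
b_{wv_+}\ge2b_w,\qquad b_{wv_-}\le b_w/2\qquad(w\in\Sigma_*).
\]
Fix two such words, of common length $\ell$. Build an infinite word $\mathbf v$ by appending $v_+$ when the current value of $b$ is at most $1$, and $v_-$ otherwise. Then $b_{\mathbf v|_n}\asymp1$. For large $k$ and $T$, let $u$ consist of $k$ copies of $v_+$ followed by $\mathbf v|_{T\ell}$. Then $b_u\ge c2^k$.

Let $x\in K_{u,h_*}$ and $c_w=b_w\phi_w(x)/b_u$. By construction and by \eqref{K}, the ratio $b_{x|_j}/b_u$ is comparable to $1$ for $j\in[k\ell,|u|]$, and decays exponentially with the distance from $j$ to this interval. Lemma \ref{comp} applies to all $w\in\Sigma_j$ with $\varrho=\ell+2+8\sqrt{(j-|u|)^++1}$. With Lemma \ref{nondeg} and the decay of $\psi'$, this gives
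\begin{equation}\label{cw}
\sup_w|c_w|\le C,\qquad\sum_w|c_w|\le CT,\qquad\#\{w:|w|\ge k\ell,\ |c_w|\ge c\}\ge cT,
\end{equation}
with constants independent of $k$, $T$ and $x$.

\smallskip
\emph{Step 2: a local limit theorem.} For $m\le k\ell$ let $W=\sum_{|w|\ge m}c_w\pi_w$ and $\sigma^2=\E W^2$. The $\pi_w$ are centered. By (H1) and (H3), their third moments are bounded and their variances are bounded below. So \eqref{cw} gives $\sigma^2\asymp T$ and $\sum_w\E|c_w\pi_w|^3\le CT$. By Lyapunov's theorem, the characteristic function $\Phi$ of $W/\sigma$ tends to $e^{-\tau^2/2}$ as $T\to\infty$, uniformly in $k$, $m$ and $x$.

By \eqref{cf} and \eqref{cw}, $|\Phi(\tau)|\le e^{-c\tau^2}$ for $|\tau|\le\sigma$. For $|\tau|>\sigma$, apply the Cauchy--Schwarz inequality and Plancherel's formula to two factors with $|c_w|\ge c$, and \eqref{cf} to the others. This gives $\int_{|\tau|>\sigma}|\Phi|\le C\sigma e^{-cT}$. By Fourier inversion, the density of $W/\sigma$ converges uniformly to the standard normal density. Fix $T$ so large that $\sigma\ge2$ and this density is at least $1/5$ on $[-1,1]$, for all admissible $k$, $m$ and $x$. From now on constants may depend on $T$.

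\smallskip
\emph{Step 3: a zero--one law.} Let $\mathcal F_m$ be the $\sigma$-algebra generated by the $\pi_w$ with $|w|<m$. For $k\ell\ge m$ let
\[
\Omega_{m,k}=\Big\{\Big\|\sum_{|w|<m}\pi_wb_w\phi_w\Big\|_\infty\le b_u\Big\}\in\mathcal F_m .
\]
For $0<\rho\le b_u$ put $Z_\rho=(2\rho)^{-1}\nu_{u,h_*}\{x:|X_1(x)|\le\rho\}$. Step 2 gives
\[
\E(Z_\rho\mid\mathcal F_m)\ge c/b_u\qquad\text{on }\Omega_{m,k}.
\]
The $\pi_w$ with $w\succeq u$ are independent of $\mathcal F_m$. So the conditional density of $(X_1(x_1),X_1(x_2))$ is at most $\int\prod_{w\succeq u}g_w$. Proposition \ref{key} with $N=2$ and $z=u$ then gives
\[
\E(Z_\rho^2\mid\mathcal F_m)\le C/b_u^2 .
\]
As $\rho\to0$, $Z_\rho\to L^{u,h_*}(0)$ almost surely, and hence in $L^1$ by this bound. Both estimates pass to the limit, the second by Fatou's lemma. By the Cauchy--Schwarz inequality,
\[
\PP(0\in U_1\mid\mathcal F_m)\ge\PP\big(L^{u,h_*}(0)>0\mid\mathcal F_m\big)\ge c^2/C\qquad\text{on }\Omega_{m,k},
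\]
where $c$ and $C$ depend neither on $m$ nor on $k$. Since $b_u\to\infty$ with $k$, every outcome lies in $\Omega_{m,k}$ for large $k$. Thus $\PP(0\in U_1\mid\mathcal F_m)\ge c^2/C$ almost surely, for every $m$. By L\'evy's zero--one law these conditional probabilities converge to the indicator of $\{0\in U_1\}$. This event therefore has probability $1$. \qed

\end{document}
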